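\documentclass[aps,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\var}{{\rm var}}
\newcommand{\mse}{{\rm MSE}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Optimal Rotation Recovery for Pulsed Balanced Detection\\
with Arbitrary Intensity Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to recover the polarization rotation of a light pulse from
the single output of a balanced detector when the energy and the shape
of the pulse are unknown. Every fixed linear filter has an error floor
in this problem, set by technical noise. We remove the floor with a
nonlinear estimator that exploits the different speeds of the two
photodiodes. It cancels intensity noise of any strength and spectrum,
at nonzero as well as zero rotation. For a two-pole detector model with
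shot and electronic noise, we prove that no estimator, linear or not,
has a smaller local worst-case error in the limit of bright pulses. The
work is theoretical. For two illustrative detectors, our formulas
predict gains of 7~dB and 27~dB over every fixed pattern function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Balanced detection of light pulses is the usual readout in time-domain
homodyne measurements \cite{Hansen,Kumar} and in the Faraday probing of
atomic ensembles \cite{Koschorreck}, and detectors built for these
tasks reach the shot-noise level \cite{Windpassinger,Ciurana}. The
subtraction, however, rejects intensity fluctuations only at the
balance point. A polarization rotation unbalances the detector, and the
fluctuations then return in proportion to the signal being measured.

De Icaza Astiz, Lucivero, Le\'on-Montiel and Mitchell \cite{Icaza}
attacked technical noise by digital filtering. They integrated the
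output against a pattern function that minimizes technical and
electronic noise under two linear conditions. In their experiment it
removed 10~dB of technical noise and gave better rotation estimates
than a Wiener filter. Later work on homodyne detection has studied
weights for mismatched temporal modes \cite{Lordi}, the integration
window \cite{Altilia}, and filtering and sampling \cite{Pousset}.
Recently, Yoon \emph{et al.} \cite{Yoon} obtained the weight that
maximizes the ratio of shot noise to electronic noise. All these
filters are linear. Intensity noise can also be removed with more
hardware, by recording the sum photocurrent or by rebalancing the
currents with feedback \cite{Hobbs}. As in Ref.~\cite{Icaza}, we
suppose that only the difference signal is available.

In this paper we go beyond linear filtering. We show that every fixed
pattern function leaves an error that no increase of optical power can
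remove. We then construct an estimator without this floor, which needs
neither the mean pulse shape nor the spectrum of the technical noise.
Its error is given by Eq.~\eqref{eq:Sigma}, and we prove a matching
lower bound for all estimators, using the exact photon-counting
statistics. The resource is the speed mismatch of the photodiodes,
normally regarded as a defect \cite{Kumar}. With perfectly matched
photodiodes, no estimator escapes a floor.

Several ingredients come from other fields. Zeros of a transform and
empty guard intervals are used in blind deconvolution
\cite{Lane,Scaglione}. Flat-topped and constrained filters are standard
in radiation spectroscopy \cite{Jordanov,Alpert}, and our filter for
zero rotation is of that kind. The lower bound follows the
least-favorable-family method of semiparametric statistics
\cite{Bickel}, together with the van Trees inequality \cite{Gill}. To
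our knowledge, the estimator at nonzero rotation and the precision
limit it attains are new.

Section \ref{sec:model} presents the model, the estimator and the two
bounds. Section \ref{sec:performance} evaluates them and compares them
with linear filtering, and Sec.~\ref{sec:conclusions} gives the
conclusions. The formal derivations are in the appendices.

\section{Theoretical model}
\label{sec:model}

\subsection{Model for a mismatched balanced detector}

A pulse confined to $[0,T]$ is divided by a polarizing beam splitter
between photodiodes $H$ and $V$. The output is recorded in a finite
window $W=[t_0,L]$, with $t_0\le0$ and $L>T$, to which other pulses do
not contribute. In units of photon flux it is
\begin{equation}
\label{eq:v}
v=h_H*dn_H-h_V*dn_V+v_N ,
\end{equation}
where $dn_X$ counts the photodetections at $X\in\{H,V\}$ and $v_N$ is
the electronic noise. We use the causal, unit-area responses of
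Ref.~\cite{Icaza},
\begin{equation}
\label{eq:h}
h_X(t)=\frac{e^{-t/\tau_A}-e^{-t/\tau_X}}{\tau_A-\tau_X},\qquad t\ge0 .
\end{equation}
The time constants of the amplifier, $\tau_A$, and of the photodiodes,
$\tau_H$ and $\tau_V$, are known and distinct. We write
\begin{equation}
d\equiv\frac{\tau_H-\tau_V}{2},\qquad
\tau\equiv\frac{\tau_H+\tau_V}{2}.
\end{equation}

The pulse is rotated uniformly by an angle $\varphi$ from $45^\circ$,
so the detection rates are
\begin{equation}
\label{eq:rates}
\lambda_{H,V}(t)=\tfrac12(1\pm\theta)\,\phi(t),\qquad
\theta\equiv\sin2\varphi .
\end{equation}
We want to estimate $\theta$ in a range $|\theta|\le\theta_m$, where
$\theta_m<|d|/\tau$. The total flux $\phi(t)\ge0$ is an
\emph{arbitrary unknown} integrable function, with mean photon number
$N\equiv\int\phi\,dt$. It contains all the intensity noise, which need
not be small, Gaussian or stationary.

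Given $\phi$, the counts are independent Poisson processes, as for
laser light. The noise $v_N$ is zero-mean Gaussian and independent of
the light. With $(g,v)\equiv\int_W g\,v\,dt$, its covariance is defined
by $\var(g,v_N)=\sigma^2(g,Kg)$. The operator $K$ is positive, bounded
and has a bounded inverse. This covers any spectrum that lies between
two positive constants, and $K=1$ for white noise. We judge an
estimator $\tilde\theta$ by its mean squared error,
$\mse=\av{(\tilde\theta-\theta)^2}$.

\subsection{Limit of linear estimators}
\label{sec:linear}

For a square-integrable pattern function $g$, Eq.~\eqref{eq:v} gives
\begin{equation}
\label{eq:gv}
(g,v)=\int u_H\,dn_H-\int u_V\,dn_V+(g,v_N),
\end{equation}
where
\begin{equation}
\label{eq:u}
u_X(t)\equiv\int_t^L g(t')\,h_X(t'-t)\,dt'
\end{equation}
is the weight given to a photon detected at time $t$.

Consider any estimator $\tilde\theta=\theta_c+(g,v)$ with fixed $g$ and
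offset $\theta_c$. This class contains the raw, Wiener and model-based
estimators of Ref.~\cite{Icaza} and the weights of Ref.~\cite{Yoon},
with any calibration. Let $\phi$ fluctuate with a law that does not
depend on $\theta$, and define
\begin{equation}
\nu\equiv\inf_w\frac{\var\left(\int\phi\,w\,dt\right)}
{\av{\int\phi\,w\,dt}^2},
\end{equation}
where $w$ runs over continuous functions for which the denominator is
nonzero. If the pulse is multiplied by an independent random factor of
unit mean, $\nu$ is at least the variance of that factor.

Given $\phi$, the mean of $(g,v)$ has the form $\int\phi\,w\,dt$. Call
its average over the technical noise $\ell$. Then
\begin{equation*}
\mse\ge(\theta_c+\ell-\theta)^2+\nu\ell^2
\ge\frac{\nu}{1+\nu}(\theta-\theta_c)^2 ,
\end{equation*}
where the last step is a minimization over $\ell$. Hence
\begin{equation}
\label{eq:floor}
\max_{\theta=\pm\theta_m}\mse\ \ge\ \frac{\nu}{1+\nu}\,\theta_m^2 .
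\end{equation}
At fixed relative intensity noise, this floor is independent of $N$.

\subsection{Conditions on the pattern function}
\label{sec:conditions}

The orthogonality condition of Ref.~\cite{Icaza} cancels the average
pulse at zero rotation. We ask instead that $g$ cancel \emph{every}
pulse at a trial rotation $\vartheta$. By Eqs.~\eqref{eq:rates} and
\eqref{eq:gv}, this means
\begin{equation}
\label{eq:null}
(1+\vartheta)\,u_H(t)=(1-\vartheta)\,u_V(t),\qquad 0\le t\le T .
\end{equation}

The two weights are not independent, because they come from the same
$g$. Appendix \ref{app:pattern} shows that they always obey
\begin{equation}
\label{eq:link}
u_H-\tau_Hu_H'=u_V-\tau_Vu_V' .
\end{equation}
Substituting $u_{H,V}=(1\mp\vartheta)w$ gives
$(d-\vartheta\tau)w'=-\vartheta w$. Up to a common constant factor, the
only solution of Eq.~\eqref{eq:null} is therefore
\begin{equation}
\label{eq:weights}
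u_{H,V}(t)=(1\mp\vartheta)\,e^{-st},\qquad
s=s(\vartheta)\equiv\frac{\vartheta}{d-\vartheta\tau}.
\end{equation}

These weights can be realized exactly in the finite window. Define
\begin{align}
c&\equiv(1-\vartheta)(1+s\tau_H)(1+s\tau_A)\nonumber\\
&=(1+\vartheta)(1+s\tau_V)(1+s\tau_A),
\label{eq:c}
\end{align}
and $b_j\equiv c\,\tau_j/(1+s\tau_j)$ for $j\in\{A,H,V\}$, with the
denominator cancelled against the same factor in $c$. As shown in
Appendix \ref{app:pattern}, Eq.~\eqref{eq:weights} holds if and only if
\begin{align}
&g(t)=c\,e^{-st},\qquad 0\le t\le T,\label{eq:body}\\
&\int_T^L g(t)\,e^{-(t-T)/\tau_j}dt=b_je^{-sT},\quad j=A,H,V.
\label{eq:tail}
\end{align}
Among these functions, we call $g_\vartheta$ the one with the least
electronic noise $(g,Kg)$. It does not depend on the pulse shape or on
the optical power.

\subsection{Root estimator}
\label{sec:root}

We apply the whole family of pattern functions to the same record,
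forming $F(\vartheta)\equiv(g_\vartheta,v)$. With
$dn_{S,D}\equiv dn_H\pm dn_V$, Eqs.~\eqref{eq:gv} and
\eqref{eq:weights} give
\begin{equation}
\label{eq:F}
F(\vartheta)=\int e^{-s(\vartheta)t}\,(dn_D-\vartheta\,dn_S)
+(g_\vartheta,v_N).
\end{equation}
This identity holds photon by photon. Its mean is
\begin{equation}
\label{eq:meanF}
\av{F(\vartheta)}=(\theta-\vartheta)A(\vartheta),\quad
A(\vartheta)\equiv\int\phi\,e^{-s(\vartheta)t}dt .
\end{equation}
Since an intensity cannot be negative, $A>0$. The mean of $F$ thus has
exactly one zero, at the true rotation, whatever the pulse.

We define the \emph{root estimator} $\hat\theta$ as follows. If
$F(-\theta_m)\le0$, we set $\hat\theta=-\theta_m$. Otherwise, if
$F(\theta_m)\ge0$, we set $\hat\theta=\theta_m$. In the remaining case
$F$ changes sign, and $\hat\theta$ is any solution of
\begin{equation}
F(\hat\theta)=0,
\end{equation}
found for instance by bisection. Apart from electronic noise, such a
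root equals $\int e^{-\hat st}dn_D/\int e^{-\hat st}dn_S$, with
$\hat s=s(\hat\theta)$. The difference signal is normalized by the sum
signal, although the sum was never recorded.

One might instead divide one linear estimate by another, using the
residual common-mode signal to measure the pulse energy. This cannot
cancel all fluctuations of shape. Suppose that
$(g_1,\av v)/(g_2,\av v)=\theta$ for all pulses and rotations. Then
$g_1-\theta g_2$ satisfies Eq.~\eqref{eq:null} at each $\theta$, so its
weights are a multiple of those in Eq.~\eqref{eq:weights}. The multiple
vanishes for at most one $\theta$, since otherwise the weights of $g_2$
would vanish. Infinitely many different exponentials would then lie in
a two-dimensional space, which is impossible.

\subsection{Noise and optimality}
\label{sec:noise}

The error of $\hat\theta$ is governed by
$\Sigma\equiv\var F(\theta)/A(\theta)^2$. From Eq.~\eqref{eq:F}, with
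$s=s(\theta)$,
\begin{equation}
\label{eq:Sigma}
\Sigma(\theta,\phi)=
\frac{(1-\theta^2)\int\phi\,e^{-2st}dt+\sigma^2(g_\theta,Kg_\theta)}
{\left(\int\phi\,e^{-st}dt\right)^2}.
\end{equation}
The first term is shot noise and the second is electronic noise. There
is no technical-noise term. Our main result has two parts.

\emph{Attainability.} For every $|\theta|\le\theta_m$, every $\sigma$
and every pulse with $N\ge1$, the root estimator satisfies
\begin{equation}
\label{eq:upper}
\sqrt{\mse}\ \le\ \sqrt{\Sigma}+C\,\frac{N+\sigma^2T}{N^2}.
\end{equation}
The constant $C$ depends only on the time constants, $T$, $W$, $K$ and
$\theta_m$. The last term is of order $\Sigma$, and is negligible
beside $\sqrt\Sigma$ for bright pulses. Because the bound holds for
each realization of $\phi$, it can be averaged over any technical
noise. The proof is in Appendix \ref{app:upper}.

\emph{Optimality.} Fix $|\theta_0|<\theta_m$ and a unit-area pulse
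shape $p(t)$ that is positive almost everywhere in $[0,T]$. Let the
nominal photon number $\bar N$ grow at a fixed ratio
$\epsilon\equiv\sigma^2T/\bar N>0$ of electronic noise to shot noise.
Let $\mathcal U_R$ be the set of rotations and pulses with
\begin{equation*}
|\theta-\theta_0|\le\frac{R}{\sqrt{\bar N}},\qquad
\left|\frac{\phi(t)}{\bar Np(t)}-1\right|\le\frac{R}{\sqrt{\bar N}} .
\end{equation*}
Then every sequence of estimators obeys
\begin{equation}
\label{eq:lower}
\lim_{R\to\infty}\ \liminf_{\bar N\to\infty}\
\frac{\sup_{\mathcal U_R}\mse}{\Sigma(\theta_0,\bar Np)}\ \ge\ 1 .
\end{equation}
The estimators may be nonlinear and biased, and may be designed with
knowledge of $\theta_0$, $p$ and $\bar N$. The proof is in Appendices
\ref{app:info} and \ref{app:lower}.

On $\mathcal U_R$, the ratio
$\Sigma(\theta,\phi)/\Sigma(\theta_0,\bar Np)$ tends uniformly to one.
By Eq.~\eqref{eq:upper}, the root estimator therefore attains equality
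in Eq.~\eqref{eq:lower}, for all $\theta_0$ and $p$ at once.

The mismatch is essential. If $\tau_H=\tau_V$ and $N$ is known only to
lie between $\bar N$ and $2\bar N$, the worst-case error of every
estimator stays above a positive constant in the same limit (Appendix
\ref{app:lower}).

\section{Performance}
\label{sec:performance}

\subsection{Calculating the pattern function for white noise}

For $K=1$, the function $g_\vartheta$ vanishes before the pulse and
follows Eq.~\eqref{eq:body} during it. After the pulse it is
\begin{equation}
\label{eq:explicit}
g_\vartheta(t)=e^{-sT}\sum_{j,k}e^{-(t-T)/\tau_j}\,(\Gamma^{-1})_{jk}\,b_k ,
\end{equation}
where $\Gamma_{jk}\equiv\int_0^{L-T}e^{-t/\tau_j-t/\tau_k}dt$. A single
$3\times3$ inversion serves for all rotations. In the limit of a long
window, Appendix \ref{app:pattern} gives
\begin{equation}
\label{eq:norm}
(g_\vartheta,g_\vartheta)=c^2\,\frac{1-B^2e^{-2sT}}{2s},\quad
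B\equiv\prod_j\frac{1-s\tau_j}{1+s\tau_j}.
\end{equation}

\subsection{Recovering the differential photon number}

The quantity first considered in Ref.~\cite{Icaza} is the differential
photon number $S=\int dn_D$. Setting $\vartheta=0$ in Eq.~\eqref{eq:F},
we find
\begin{equation}
\label{eq:S}
F(0)=S+(g_0,v_N).
\end{equation}
For any state of the light, $S$ is recovered together with its quantum
fluctuations, and the error is purely electronic. For white noise and a
long window,
\begin{equation}
\av{[F(0)-S]^2}=\sigma^2\left[T+2(\tau_A+\tau_H+\tau_V)\right].
\end{equation}

The two conditions of Ref.~\cite{Icaza} fix only the averages of $u_H$
and $u_V$ over the mean pulse. By Eq.~\eqref{eq:gv}, weights that
differ from one add $\sum_X\int(u_X-1)^2\lambda_Xdt$ to the error on
$S$ even without technical noise. If the two fluxes are treated as
arbitrary nonnegative functions, no estimator of $S$ has a smaller
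worst-case error than $F(0)$ (Appendix \ref{app:lower}). This is an
instance of the minimax theory of linear functionals \cite{Donoho}.

\subsection{Estimation of the polarization-rotation angle}

Two ideal, separately recorded photon counters would give a variance
$(1-\theta^2)/N$ for bright pulses, that is, $\var(\varphi)=1/(4N)$.
The shot-noise term of Eq.~\eqref{eq:Sigma} exceeds this by a factor
that satisfies, for every pulse shape,
\begin{equation}
\label{eq:cosh}
1\le\frac{N\int\phi\,e^{-2st}dt}{\left(\int\phi\,e^{-st}dt\right)^2}
\le\cosh^2\frac{sT}{2}.
\end{equation}
The left side is the Cauchy--Schwarz inequality. The right side is
Kantorovich's inequality,
$\overline{w^2}/\overline w^2\le(w_1+w_2)^2/(4w_1w_2)$ for
$0<w_1\le w\le w_2$. Since $s\approx\theta/d$, the penalty is small
when $|d|\gtrsim\theta_mT$. This is the design rule for the mismatch.

For a rectangular pulse, white noise and a long window,
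Eqs.~\eqref{eq:Sigma} and \eqref{eq:norm} give, with $x\equiv sT$,
\begin{equation}
\label{eq:rect}
N\Sigma=(1-\theta^2)\frac x2\coth\frac x2
+\frac{\sigma^2T}{N}\,\frac{c^2x\,(1-B^2e^{-2x})}{2(1-e^{-x})^2}.
\end{equation}

As an illustration we take scales similar to those of
Ref.~\cite{Icaza}: $T=400$~ns, $N=6.4\times10^8$ (400~$\mu$W at 795~nm
during the pulse) and $\tau_A=32$~ns (5~MHz). We assume
$\sigma^2T/N=0.1$ and 4\% rms noise in the pulse energy, so that
$\nu=1.6\times10^{-3}$, which is 60~dB above shot noise. The photodiode
time constants are also assumed values.

Table \ref{tab} compares Eq.~\eqref{eq:rect} with the floor of
Eq.~\eqref{eq:floor}. At the rotations shown, the root estimator is
within 1~dB of two ideal counters. Its gain over linear filtering grows
in proportion to $N$ at fixed $\nu$ and $\sigma^2T/N$, and so has no
upper limit within the model.

\begin{table}[t]
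\caption{Errors in units of $1/N$, for $\tau_V=1$~ns and
$\theta_m=d/T$. The root-estimator columns are the leading-order values
of Eq.~\eqref{eq:rect}. The linear column is the lower bound of
Eq.~\eqref{eq:floor}, which omits shot and electronic noise.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\tau_H$ & $\theta_m$ & Root, $0$ & Root, $\pm\theta_m$ & Linear & Gain\\
\hline
3 ns & 0.0025 & 1.12 & 1.22 & 6.4 & 7 dB\\
21 ns & 0.025 & 1.13 & 1.23 & 640 & 27 dB
\end{tabular}
\end{ruledtabular}
\end{table}

We have not evaluated the constant $C$. Since $ds/d\vartheta\approx1/d$,
we expect relative corrections of order $(T/|d|)\sqrt\Sigma$, which is
2\% and 0.2\% for the two rows. If the pulse is known and stable at the
shot-noise level, immunity is unnecessary, and a linear filter can do
somewhat better than $\Sigma$.

\subsection{Other detectors and other states of light}

The construction does not require Eq.~\eqref{eq:h}. Take any bounded,
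unit-area responses supported in $[0,L-T]$, with Laplace transforms
$H_X(s)$, and define
\begin{equation}
\beta(s)\equiv\frac{H_V(s)-H_H(s)}{H_V(s)+H_H(s)} .
\end{equation}
Then $\beta(0)=0$, and $\beta'(0)$, which plays the role of $d$, is
half the difference of the mean delays of the two channels. A
difference in optical path is enough to make it nonzero. In that case
$s=\beta^{-1}(\vartheta)$ is smooth for small $\theta_m$, and
$g_\vartheta=2e^{-st}/[H_H(s)+H_V(s)]$ on $[0,L]$ has the weights
$(1\mp\vartheta)e^{-st}$. Equations \eqref{eq:F}--\eqref{eq:upper} and
\eqref{eq:cosh} follow as before. In this form, the estimator locates
the real zero of the Laplace transform of the record. We claim
Eq.~\eqref{eq:lower} only for the responses of Eq.~\eqref{eq:h}.

The proof of Eq.~\eqref{eq:upper} uses only the mean rates and the
fourth-moment bound \eqref{eq:fourth}. It therefore applies to squeezed
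light that obeys such a bound, with the shot-noise term in the
numerator of Eq.~\eqref{eq:Sigma} replaced by the variance of
$\int e^{-st}(dn_D-\theta\,dn_S)$. Squeezing of this mode is thus
retained.

The detector must remain linear, and its mismatch must be calibrated. A
common gain that is constant during the record does not move the root.
An error in the mismatch does: if its true value is $d_1$, the
noiseless Laplace root gives $\theta d/d_1+O(\theta^2)$. Fluctuations of
the responses, which Ref.~\cite{Icaza} counts as technical noise, are
therefore not cancelled in general.

\section{Conclusions}
\label{sec:conclusions}

We have found the precision with which a polarization rotation can be
recovered from one balanced-detector trace when the pulse is unknown.
Fixed pattern functions, however they are optimized, have an error
floor proportional to the square of the rotation. The root estimator
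has no such floor, and for bright pulses it attains the lower bound
that we have proved for all estimators. The same family of pattern
functions returns the differential photon number with a purely
electronic error.

These predictions have yet to be tested experimentally. They require no
second detection channel, and they suggest that polarimeters for atomic
probing in noisy environments would benefit from a small, stable and
deliberate mismatch.

\appendix

\section{Formal derivation of the pattern functions}
\label{app:pattern}

Define $y_j(t)\equiv\int_t^Lg(t')e^{-(t'-t)/\tau_j}dt'$. Then
\begin{equation}
\label{eq:y}
y_j'=\frac{y_j}{\tau_j}-g,\qquad
u_X=\frac{y_A-y_X}{\tau_A-\tau_X}.
\end{equation}
Differentiating the second relation gives
\begin{equation}
\label{eq:uy}
u_X-\tau_Xu_X'=\frac{y_A}{\tau_A},\qquad
u_X-\tau_Au_X'=\frac{y_X}{\tau_X}.
\end{equation}
The first of these proves Eq.~\eqref{eq:link}.

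If Eq.~\eqref{eq:weights} holds, Eq.~\eqref{eq:uy} gives
$y_j=b_je^{-st}$ on $[0,T]$. The differential equation in
Eq.~\eqref{eq:y} then yields Eq.~\eqref{eq:body}, and the values at
$t=T$ are Eq.~\eqref{eq:tail}. Conversely, given Eqs.~\eqref{eq:body}
and \eqref{eq:tail}, the functions $y_j$ and $b_je^{-st}$ solve the
same equation with the same value at $T$. They coincide, and
Eq.~\eqref{eq:y} returns Eq.~\eqref{eq:weights}.

The three exponentials in Eq.~\eqref{eq:tail} are linearly independent,
so $\Gamma$ is invertible and Eq.~\eqref{eq:explicit} is the solution
of least norm. Call the resulting white-noise pattern function
$g^{\rm w}_\vartheta$. All other solutions differ from it by an element
of the closed subspace
\begin{equation}
\cN\equiv\{g:\ u_H=u_V=0\ \text{on}\ [0,T]\},
\end{equation}
which does not depend on $\vartheta$. For general $K$, we thus have
$g_\vartheta=\Pi g^{\rm w}_\vartheta$, where $\Pi$ projects onto the
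orthogonal complement of $\cN$ in the inner product $(\cdot,K\cdot)$.
In particular, $g_\vartheta$ is a smooth function of $\vartheta$ with
values in $L^2(W)$.

For $L\to\infty$ and $s>0$, $b_j/c$ is the inner product of $e^{-st}$
and $e^{-t/\tau_j}$ on $[0,\infty)$. Hence $b^T\Gamma^{-1}b/c^2$ is the
squared norm of the projection of $e^{-st}$ on the three exponentials.
The squared distance to their span is a ratio of Gram determinants,
which Cauchy's determinant formula evaluates as $B^2/(2s)$. Therefore
\begin{equation}
b^T\Gamma^{-1}b=c^2\,\frac{1-B^2}{2s}.
\end{equation}
Both sides are rational in $s$, so the identity extends to $s\le0$.
Multiplying by $e^{-2sT}$ and adding the contribution
$c^2(1-e^{-2sT})/(2s)$ of the interval $[0,T]$ gives
Eq.~\eqref{eq:norm}.

\section{Error of the root estimator}
\label{app:upper}

Let $dM_X\equiv dn_X-\lambda_Xdt$ and
$\|Y\|_k\equiv\av{|Y|^k}^{1/k}$. We write
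$F(\vartheta)=(\theta-\vartheta)A(\vartheta)+\xi(\vartheta)$, with
\begin{equation}
\xi(\vartheta)=\int u_H\,dM_H-\int u_V\,dM_V+(g_\vartheta,v_N),
\end{equation}
and set $Z\equiv\xi/A$. Then $\|Z(\theta)\|_2^2=\Sigma$.

At a root, $\hat\theta-\theta=Z(\hat\theta)$. If $F(-\theta_m)\le0$,
then $0\le\theta+\theta_m\le-Z(-\theta_m)$, and the other end point is
analogous. In all cases $|\hat\theta-\theta|\le|Z(\hat\theta)|$. Using
this twice, with the mean value theorem, we obtain
\begin{align}
|\hat\theta-\theta|&\le|Z(\theta)|+|\hat\theta-\theta|\sup|Z'|\nonumber\\
&\le|Z(\theta)|+\sup|Z|\,\sup|Z'| .
\label{eq:path}
\end{align}
Here derivatives and suprema refer to
$\vartheta\in[-\theta_m,\theta_m]$.

For a bounded function $f$ and $N\ge1$, Poisson statistics give
\begin{align}
\Big\|\int f\,dM_X\Big\|_4^4
&=3\Big(\int f^2\lambda_Xdt\Big)^2+\int f^4\lambda_Xdt\nonumber\\
&\le4N^2\sup_t|f|^4 .
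\label{eq:fourth}
\end{align}
The weights and their first two $\vartheta$ derivatives are uniformly
bounded, and so are the $L^2$ norms of $g_\vartheta$ and its
derivatives. Thus $\|\xi^{(k)}\|_4\le C_1\sqrt{N+\sigma^2T}$ for
$k=0,1,2$. Because $\phi\ge0$, we also have $A\ge Ne^{-T\max|s|}$ and
$|A^{(k)}|\le C_2N$. It follows that
\begin{equation}
\|Z^{(k)}(\vartheta)\|_4\le z\equiv C_3\frac{\sqrt{N+\sigma^2T}}{N},
\quad k=0,1,2,
\end{equation}
with constants independent of $\phi$, $\theta$ and $\sigma$.

Any smooth function $Y$ obeys
$\sup|Y|\le(2\theta_m)^{-1}\int|Y|d\vartheta+\int|Y'|d\vartheta$. By
Minkowski's inequality, each supremum in Eq.~\eqref{eq:path} has fourth
norm at most $(1+2\theta_m)z$. Taking the second norm of
Eq.~\eqref{eq:path} and using the Cauchy--Schwarz inequality, we find
$\|\hat\theta-\theta\|_2\le\sqrt\Sigma+(1+2\theta_m)^2z^2$, which is
Eq.~\eqref{eq:upper}.

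\section{Information in the detector output}
\label{app:info}

We first state the van Trees inequality \cite{Gill} in the form we
need. Let the model depend on a parameter $a\in[-\delta,\delta]$. We
may clip any estimator $\tilde a$ to this interval, since this does not
increase its error. Suppose that
\begin{equation}
\label{eq:score}
\frac{d\av{\tilde a}}{da}=\av{\tilde a\,U},\qquad
\av U=0,\qquad\av{U^2}\le J,
\end{equation}
for some random variable $U$, which may depend on $a$. Take the density
$P(a)=\delta^{-1}\cos^2(\pi a/2\delta)$, for which
$\int P'^2/P\,da=\pi^2/\delta^2$. Integration by parts gives
$\int\av{(\tilde a-a)(U+P'/P)}P\,da=1$. The Cauchy--Schwarz inequality
then yields
\begin{equation}
\label{eq:vt}
\sup_a\av{(\tilde a-a)^2}\ge\frac1{J+\pi^2/\delta^2}.
\end{equation}

We now construct $U$ for the record of Eq.~\eqref{eq:v}. Let the rates
depend smoothly on $a$, with $\dot\lambda_X/\lambda_X$ bounded, where
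the dot denotes $d/da$. Differentiating the Poisson likelihood gives
\begin{equation}
\label{eq:poisson}
\frac{d\av{\tilde a}}{da}=\sum_X
\Big\langle\tilde a\int\frac{\dot\lambda_X}{\lambda_X}\,dM_X\Big\rangle .
\end{equation}
Choose any bounded functions $q_X(t)$, and split
\begin{equation}
\dot\lambda_X=q_X\lambda_X+\mu_X .
\end{equation}
The idea is to transfer the part $\mu_X$ to the electronic noise.

Let $k_{H,t}=h_H(\cdot-t)$ and $k_{V,t}=-h_V(\cdot-t)$ be the traces
left by one photon. The Mecke formula for a Poisson process
\cite{Last} gives
\begin{equation}
\Big\langle\tilde a\int\frac{\mu_X}{\lambda_X}dM_X\Big\rangle
=\int\mu_X\av{\tilde a[v+k_{X,t}]-\tilde a[v]}\,dt .
\end{equation}
With $Q\equiv(\sigma^2K)^{-1}$, the Cameron--Martin formula for a
shifted Gaussian \cite{Bogachev} states that
$\av{\tilde a[v+k]}=\av{\tilde a[v]\,E_k}$, where
\begin{equation}
E_k\equiv\exp\left[(Qk,v_N)-\tfrac12(k,Qk)\right].
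\end{equation}
These variables satisfy $\av{E_k}=1$ and
$\av{E_kE_{k'}}=e^{(k,Qk')}$. The first two relations in
Eq.~\eqref{eq:score} therefore hold for
\begin{equation}
U=\sum_X\int q_X\,dM_X+\sum_X\int\mu_X\,(E_{k_{X,t}}-1)\,dt .
\end{equation}

The two sums are independent. The variance of the second is
\begin{equation*}
\sum_{X,Y}\iint\mu_X(t)\mu_Y(t')
\left[e^{(k_{X,t},Qk_{Y,t'})}-1\right]dt\,dt' .
\end{equation*}
Let $\rho\equiv\sup_{X,t}(k_{X,t},Qk_{X,t})$, the signal-to-noise ratio
of a single photon. Each exponent $y$ has $|y|\le\rho$, so
$|e^y-1-y|\le e^\rho-1-\rho$. Writing
$\cH\mu\equiv h_H*\mu_H-h_V*\mu_V$, we conclude that
\begin{align}
\av{U^2}\le{}&\sum_X\int q_X^2\lambda_Xdt+(\cH\mu,Q\,\cH\mu)\nonumber\\
&+\Big(\sum_X\int|\mu_X|\,dt\Big)^2(e^\rho-1-\rho).
\label{eq:info}
\end{align}
No Gaussian approximation of the shot noise has been made.

\section{Lower bounds}
\label{app:lower}

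\subsection{Rotation}

Put $K_\epsilon\equiv\epsilon K/T$, so that
$\sigma^2K=\bar NK_\epsilon$ and $\rho=O(1/\bar N)$. Fix bounded
functions $f$, $q_H$ and $q_V$, and consider the family
\begin{equation}
\theta=\theta_0+a,\quad\phi=\bar Np\,(1+af),\quad
|a|\le\frac r{\sqrt{\bar N}} .
\end{equation}
It lies in $\mathcal U_R$ when $R\ge r\max(1,\sup|f|)$.

Let $p_{H,V}\equiv(1\pm\theta_0)p/2$. As $\bar N\to\infty$, the
functions $\mu_X/\bar N$ converge in $L^1$, uniformly in $a$, to
\begin{equation}
m_{H,V}=p_{H,V}\,(f-q_{H,V})\pm p/2 .
\end{equation}
The map $\cH$ is bounded from $L^1$ to $L^2$, and the last term of
Eq.~\eqref{eq:info} is $O(1)$. We may thus take $J=\bar N[j+o(1)]$,
with
\begin{equation}
j=\sum_X\int q_X^2\,p_Xdt+(\cH m,K_\epsilon^{-1}\cH m).
\end{equation}
Equation \eqref{eq:vt} gives
\begin{equation}
\liminf_{\bar N\to\infty}\ \bar N\sup_{\mathcal U_R}\mse
\ge\frac1{j+\pi^2/r^2}.
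\end{equation}
As $R\to\infty$, any $r$, $f$ and $q_X$ are allowed. It remains to show
that $\inf j=1/[\bar N\Sigma(\theta_0,\bar Np)]$.

Consider the Hilbert space of triples $(\alpha_H,\alpha_V,\chi)$ with
squared norm
$\sum_X\int\alpha_X^2p_Xdt+(\chi,K_\epsilon^{-1}\chi)$. In this space
$j=\|\mathbf x+\mathbf l\|^2$, where
\begin{align*}
\mathbf x&=\big(0,\ 0,\ \cH[p/2,-p/2]\big),\\
\mathbf l&=\big(q_H,\ q_V,\ \cH[p_H(f-q_H),\,p_V(f-q_V)]\big).
\end{align*}
The vectors $\mathbf l$ form a linear subspace $\cL$. Hence $\inf j$ is
the squared norm of the projection of $\mathbf x$ on $\cL^\perp$,
\begin{equation}
\label{eq:dual}
\inf j=\sup_{0\ne\mathbf y\in\cL^\perp}
\frac{(\mathbf x\cdot\mathbf y)^2}{\|\mathbf y\|^2}.
\end{equation}

Every vector can be written as
$\mathbf y=(\alpha_H,\alpha_V,K_\epsilon g)$. Since
$(g,\cH\mu)=\int(u_H\mu_H-u_V\mu_V)dt$, we have
\begin{align*}
\mathbf y\cdot\mathbf l={}&\int q_Hp_H(\alpha_H-u_H)\,dt
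+\int q_Vp_V(\alpha_V+u_V)\,dt\\
&+\int f\,(p_Hu_H-p_Vu_V)\,dt .
\end{align*}
This vanishes for all $f$ and $q_X$ exactly when $\alpha_H=u_H$,
$\alpha_V=-u_V$ and $g$ satisfies Eq.~\eqref{eq:null} at
$\vartheta=\theta_0$. Here we have used that $p>0$ almost everywhere
and that the weights are continuous. By Sec.~\ref{sec:conditions},
$u_{H,V}=\kappa(1\mp\theta_0)e^{-st}$ for some constant $\kappa$, and
so
\begin{align*}
\mathbf x\cdot\mathbf y&=\kappa\int p\,e^{-st}dt,\\
\|\mathbf y\|^2&=\kappa^2(1-\theta_0^2)\int p\,e^{-2st}dt+(g,K_\epsilon g).
\end{align*}
Vectors with $\kappa=0$ contribute zero to Eq.~\eqref{eq:dual}, and we
may scale the others to $\kappa=1$. The supremum is then reached at
$g=g_{\theta_0}$ and equals $1/[\bar N\Sigma(\theta_0,\bar Np)]$. This
proves Eq.~\eqref{eq:lower}.

\subsection{Matched photodiodes}

Let $h_H=h_V$. Take $\theta=3\theta_m/4+a$ with $|a|\le\theta_m/4$, and
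$\phi=\bar Np\,\theta_m/\theta$, so that $\bar N\le N\le2\bar N$. Then
$\dot\lambda_H=\dot\lambda_V=-\bar Np\,\theta_m/(2\theta^2)$. With
$q_X=0$ we have $\cH\mu=0$, and Eq.~\eqref{eq:info} allows
\begin{equation}
J=(4\bar N/\theta_m)^2(e^\rho-1-\rho).
\end{equation}
This remains bounded as $\bar N\to\infty$ at fixed $\epsilon$. By
Eq.~\eqref{eq:vt}, the worst-case error is bounded away from zero.

\subsection{Differential photon number}

Replace $dn_X$ in Eq.~\eqref{eq:v} by $[\psi+a\mu_X(t)]dt$, where the
$\mu_X$ are bounded and $\int(\mu_H-\mu_V)dt=(g_0,\cH\mu)=1$. Then
$S=a$. A large constant $\psi$ keeps the fluxes nonnegative over any
chosen range of $a$. The record is a shifted Gaussian, so
Eq.~\eqref{eq:score} holds with $U=(Q\cH\mu,v_N)$ and
$J=(\cH\mu,Q\cH\mu)$. Letting $\delta\to\infty$ in Eq.~\eqref{eq:vt},
the worst-case error is at least $1/J$.

The orthogonal complement of the range of $\cH$ in $L^2(W)$ is $\cN$,
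and $Kg_0$ is orthogonal to $\cN$ by Appendix \ref{app:pattern}. We can
therefore let $\cH\mu$ approach $Kg_0/(g_0,Kg_0)$. Then $1/J$ tends to
$\sigma^2(g_0,Kg_0)$, which is the error of $F(0)$ in
Eq.~\eqref{eq:S}.

\end{document}
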